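# Inevitability of Inflation in Closed Loop Quantum Cosmology: a Sharp Bound for All Cyclic Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed models of Loop Quantum Cosmology pass through repeated bounces, and numerical work suggests that these cycles lead to inflation. Here this is proved, with the optimal number of e-folds and without a measure on initial data. Both inverse-volume and holonomy corrections are treated, for a light field with an even slow-roll potential. Every solution that keeps returning to the quantum region either escapes along a plateau of the potential or inflates infinitely often. For the massive field the guaranteed number of e-folds is $\frac32\kappa^2(L-\ln L)^2+O(L)$. Here $L$ is the logarithm of the ratio of the quantum energy scale to the mass, and $\kappa=1$ and $1/3$ for the two kinds of corrections. A periodic solution attains the bound. The inverse-volume model is also shown to be causally geodesically complete for every nonnegative potential.

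## 1. Introduction

In closed models of Loop Quantum Cosmology (LQC), inverse-volume corrections [1] replace the big crunch by a bounce [2], and successive cycles can drive a scalar field up its potential [3]. Vereshchagin [4] studied this system through the phase portraits of a frozen potential. He concluded that all solutions bounce and that initially oscillating solutions with a massive field must inflate. He expected the same for all symmetric nonnegative potentials. The field value at the onset of inflation was estimated in [5], and the equilibria were examined in [6].

Later work has concentrated on holonomy corrections [7], for which inflation after a number of cycles was found numerically [8, 9]. The mechanism is the cosmological hysteresis of [10, 11]. It favours growing cycles, but time reversal produces solutions with shrinking ones, so it does not by itself give a statement about all solutions. In flat models the duration of inflation has been predicted after choosing a probability measure [12, 13]. I know of no earlier bound on this duration that holds for every cyclic solution.

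Such a bound is obtained here from two facts. First, a quantum bounce displaces the field by a definite minimal amount. It must therefore be preceded by long deflation (slow-roll contraction) or followed by long inflation. Second, the scale factor at a given density is bounded below, so deflation cannot exceed inflation indefinitely.

The logarithmic displacement at a bounce and the competition between inflation and deflation are known at the level of estimates [5, 10, 11, 13]. The inflationary attractor goes back to [14]. The region where curvature exceeds the potential, and the construction of periodic solutions by reflection, are familiar from General Relativity [15, 16]. What is new is a set of estimates uniform over all solutions, the resulting bound, and its sharpness.

The equations are given in section 2, and the bounce is discussed in section 3. Sections 4 and 5 treat the flat part of the potential and the neighbourhood of its minimum. The lower bound is proved in section 6 and its sharpness in section 7. The last section contains the conclusions.

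## 2. Semi-classical LQC equations

Let $m^2=V''(0)$, and measure the time $t$ and the scale factor $a$ in units of $1/m$. Put $x=(4\pi G/3)^{1/2}\varphi$ and $U=8\pi GV/3m^2$. Both models have the form

$$\dot x=Dv,\qquad \dot v=-3Hv-\tfrac12U',\qquad \dot a=Ha,\tag{1}$$

$$H^2=r(1-\epsilon r),\qquad \dot H=(2\epsilon r-1)\left[(3-Q)K+\tfrac12a\sigma'\right].\tag{2}$$

Here $K=Dv^2$, $\rho=K+U$, $r=\rho-\sigma(a)$ and $Q=\frac12\,d\ln D/d\ln a$.

*Model I* has inverse-volume corrections at the scale $a_*$ and is the model of [4]. In it $\mu=ma_*$, $\epsilon=0$, $\sigma=a^{-2}$ and

$$D=q^{3/2}g(q)^6,\qquad g(q)=2\int_{-1}^1s\,|q+s|^{3/4}ds,\qquad q=a^2/\mu^2 .$$

Evaluating the integral gives the usual expression for $D$. The *quantum region* is $a\le\mu$, and we set $\kappa=1$.

*Model II* has holonomy corrections with critical density $\rho_c$ and Immirzi parameter $\gamma$ [7, 9]. In it $\epsilon=\mu^2=3m^2/8\pi G\rho_c$, $D=1$ and

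$$\sigma=a^{-2}+\mu^{-2}(z^2-\sin^2z),\qquad z=\mu/\gamma a .$$

The quantum region is $\rho\ge\mu^{-2}$, and we set $\kappa=1/3$. Since $H$ is bounded and $r\le1/\epsilon$, solutions of this model exist for all time.

Below, $C$ and $c$ are positive constants that depend only on $U$ and $\gamma$ and may change from line to line. The notation $f\asymp h$ means $ch\le f\le Ch$. In both models $\sigma\asymp a^{-2}$, and with $p=a^3v$,

$$\dot p=-\tfrac12a^3U',\qquad \dot\rho=-2(3-Q)HK,\qquad H^2\le\rho-a^{-2},\tag{3}$$

$$H^2=\rho-a^{-2}+O(\epsilon\rho^2),\qquad \ddot a/a=U-(2-Q)K+O(\epsilon\rho^2).\tag{4}$$

In particular $a^2\rho\ge1$, so $\rho\ge\mu^{-2}$ in either quantum region.

From section 4 on, the potential satisfies the following condition.

**(U)** $U$ is smooth and even, $U=x^2+O(x^4)$ near zero, and $U>0$ elsewhere. On $x>0$ the slope $\lambda=U'/2U$ is positive and nonincreasing, and $x\lambda$ is bounded.

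Examples are $x^2$, $x^2+kx^4$ with $k>0$, and the plateau potentials $f^2\tanh^2(x/f)$. Condition (U) gives $U(2x)\le CU(x)$, so $U$ grows at most like a power.

Define the slow-roll integral and the field value $X_*$ by

$$\mathcal N(X)=\int_0^X\frac{3\,dx}{\lambda(x)},\qquad \mu^2U(X_*)\,e^{2X_*/\kappa}=1,\tag{5}$$

with $\mathcal N=0$ for $X<0$. With $L=\ln(1/\mu)$ one has $X_*=\kappa L+O(\ln L)$. The function $\mathcal N$ is convex, and

$$\mathcal N(X+1)-\mathcal N(X)\ge3/\lambda(X)\ge cX .\tag{6}$$

For large $X$, an additive error of order $X$ or $\ln(1/\lambda(X))$ can therefore be absorbed into a bounded shift of the argument of $\mathcal N$.

## 3. Origin of the bounce

This section concerns model I. The binomial series gives

$$g=\frac{12}7q-\sum_{n=2,4,\dots}\frac{4n-3}{n(n+1)}\binom{3/4}{n-1}q^{n+1}\qquad(q\le1),$$

$$g=q^{-1/4}\sum_{n=1,3,\dots}\frac4{n+2}\binom{3/4}{n}q^{1-n}\qquad(q\ge1).$$

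All these binomial coefficients are positive. Also $g(1)=\frac{48}{77}2^{3/4}$ and $g'(1)/g(1)=-\frac{11}{24}$.

It follows that $Q=\frac32+6qg'/g$ decreases strictly from $15/2$ to $-5/4$ on $0<q\le1$, and then increases to zero. For $q\ge1$ we have $1\le D<4/3$, and both $D-1$ and $Q$ are $O(q^{-2})$. For $q\le1$ the concavity of $g$ gives $D\le\frac43q^{3/2}e^{11(1-q)/4}<2$.

Let $b\asymp\mu$ be the scale factor at which $Q=3$. Then $D/a^6$ increases for $a<b$ and decreases for $a>b$. By (4),

$$\ddot a/a\ge\rho\ge a^{-2},\quad\text{hence}\quad \frac{d^2(a^2)}{dt^2}\ge2\qquad(a\le b).\tag{7}$$

The equation $Q=2$ has exactly one root. The additional saddle $M_0$ at small $a$, to which the bounce is attributed in [4], therefore does not exist. This agrees with the equilibria found in [6]. The bounce is caused by (7).

**Theorem 1.** *For every $\mu>0$ and every smooth $U\ge0$, all solutions of model I exist for all time and are timelike and null geodesically complete.*

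*Proof.* By (3), $|d\rho^{-1/2}/dt|\le9/2$. While $\rho$ is bounded, so are $H$, $\dot x$ and $v$. A solution can thus end at a finite time only if $\rho\to\infty$.

Suppose this happens. A zero of $H$ with $a\ge b$ has $\rho\le b^{-2}$, so there are none near the final time. Zeros with $a<b$ are strict minima of $a$, and two of them would be separated by a maximum. Hence $a$ is eventually monotonic. Since $|d\ln\rho/d\ln a|\le9$, it must tend to $0$ or $\infty$. In both cases (3) shows that $\rho$ is eventually nonincreasing, a contradiction.

Completeness follows if $\int\min(a,1)\,dt$ diverges. By (7), $a$ cannot stay below $b$ for longer than $2b$. So either $a\ge b$ eventually, or there are maxima with $a\ge b$ at arbitrarily late times. After each such maximum, $a\ge\rho^{-1/2}\ge b/2$ for a time $b/9$. The integral diverges in both cases. The past is treated by time reversal. ∎

## 4. Scalar field on the flat part of the potential

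From now on (U) holds and $\mu$ is sufficiently small. In model II we consider only solutions with $\mu^2U\le\delta$, that is $V\le\delta\rho_c$, where $\delta$ is a small constant. For bounded $U$ this is automatic.

Fix $X_0\ge2$ with $\lambda(X_0)<1/8$, and put $\rho_1=2U(X_0)$. We use the following terms.

- An *inflationary stage* is a maximal time interval on which $|x|>X_0$ and $H\ge4|v|$. A *deflationary stage* is defined with $-H$ in place of $H$. The e-fold number of a stage is the absolute change of $\ln a$.
- The *core* is the set $|x|\le X_0$, $\rho\le\rho_1$.
- An *excursion* is a maximal time interval spent outside the core. It is *quantum* if it meets the quantum region.
- A *turning point* is a zero of $v$.

In a stage of either kind $K\le H^2/8\le\rho/8$. By (4), for small $\delta$,

$$K\le U/7,\qquad \ddot a/a\ge U/2 .\tag{8}$$

**Lemma 1.** *An excursion consists of a deflationary stage, a middle part and an inflationary stage, in this order. Any of these may be absent. In the middle part $|H|<4|v|$, so $x$ is monotonic there. Each stage contains at most one turning point.*

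*Proof.* In an inflationary stage, at a moment when $H=\pm4v$,

$$\frac d{dt}(H\mp4v)=\dot H+3H^2\pm2U'\ge U/2-4\lambda(|x|)U>0 .$$

The stage therefore continues until $|x|=X_0$, and by (8) the solution is then in the core. Time reversal gives the corresponding statement for deflation.

At the remaining times with $|x|>X_0$, the inequality $|H|<4|v|$ holds by definition. At those with $|x|\le X_0$ we have $\rho>2U$, so $H^2\le\rho<2K\le4v^2$. Finally, $x$ keeps its sign within a stage, so $p$ is strictly monotonic there. ∎

**Lemma 2.** *After a turning point with $H\ge0$ and $|x|=Z>X_0$, inflation ends in finite time. The number $N$ of e-folds from the turning point to the end satisfies*

$$N\ge\tfrac12\mathcal N(Z)-C,\tag{9}$$

$$\mathcal N(Z-C)\le N\le\mathcal N(Z+C)\qquad\text{if }Z\le10X_* .\tag{10}$$

*Proof.* Take $x>0$, so that $x$ decreases. Put $h=H/\sqrt U$, $u=-v/\sqrt U$ and $w=u/\lambda$. In this proof a prime denotes $d/d\tau$, where $d\tau=\sqrt U\,dt$ and $\tau=0$ at the turning point. Then $0\le u\le h/4$, and

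$$x'=-Du,\qquad h'\ge\tfrac12-h^2,\qquad w'=1-3hw+Du^2-w(\ln\lambda)' .\tag{11}$$

Hence $h\ge1/2$ for $\tau\ge2$. Since $Du^2\le1/7$ and $(\ln\lambda)'\ge0$, it follows that $w\le3$ throughout.

Next, $(\ln a^2U)'=2h-2\lambda Du\ge h$, and $a^2U\ge1$ initially. This gives $\int(\sigma/U)\,d\tau\le C$. The scale factor starts from at least $U(Z)^{-1/2}$ and grows exponentially in $\tau$, so $\int|D-1|\,d\tau\le C\ln Z$. Also

$$\int Du^2\,d\tau=\int w\lambda\,|dx|\le C\ln Z .$$

Put $\eta=\epsilon U(Z)\le\delta$. The constraint reads $h^2=(1+Du^2-\sigma/U)(1-\epsilon r)$. Therefore

$$\int\big(|h-1|+|D-1|\big)\,d\tau\le C(\ln Z+\eta\tau).$$

Integrate the last equation of (11), and use $\mathcal N(Z)-\mathcal N(x)=\int3Dw\,d\tau$. Both $\tau$ and $\int h\,d\tau$ are then equal to

$$\mathcal N(Z)-\mathcal N(x)+\int w\,d\ln\lambda+O(\ln Z+\eta\tau).$$

The integral here lies between $0$ and $3\ln(1/\lambda(Z))$. For small $\delta$ this bounds $\tau$, so the stage ends in finite time, and (9) follows.

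If $Z\le10X_*$, then $\eta Z\to0$ as $\mu\to0$. By convexity a factor $1+O(\eta)$ amounts to a shift of the argument of $\mathcal N$ by at most one. The other errors are absorbed by (6). ∎

**Lemma 3.** *If an excursion never ends, then $U$ is bounded and $x$ eventually tends monotonically to $\pm\infty$.*

*Proof.* By Lemma 1 we may assume that eventually $p>0$, so that $x$ increases. Suppose that $x$ has a finite limit $x_\infty$. There are two cases.

If the solution ends in a stage, then $\rho$ and $H$ are bounded, and $a$ and $D$ are bounded away from zero. Thus $\int v\,dt<\infty$. Integrating (1) gives $U'(x_\infty)=0$, which contradicts $|x_\infty|\ge X_0$.

If it ends in the middle part, then $\int D|H|\,dt\le4\int|dx|<\infty$, so $a$ has a finite limit. This limit is positive, by (7) in model I and because $D=1$ in model II. Now $\int p\,dt<\infty$ and $\dot p$ converges. Hence $p\to0$ and $U'(x_\infty)=0$. Then $\rho\to0$, which is impossible outside the core.

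So $x\to\infty$. In model II the condition $\mu^2U\le\delta$ now shows that $U$ is bounded. In model I we have $\dot U=-Da^{-6}\,d(p^2)/dt$. The factor $Da^{-6}$ is bounded and $p$ decreases for $x>0$, so $U$ is again bounded. ∎

These lemmas already decide the fate of the small oscillating universes considered in [3–5].

**Proposition 1.** *In model I, let a solution cross $x=0$ with momentum $p=P$, where $0<P\le1/(4\rho_1)$.*

*(i) If $U$ is unbounded, the next turning point exists, lies in an inflationary stage, and has $U>1/(4P)$.*

*(ii) If $\sup U\le1/(4P)$, then $a$ stays bounded, $x\to\infty$, and no inflationary stage follows.*

*Proof.* Put $\ell^2=\sqrt6\,P$. At $x=0$ we have $1\le a^2\rho<2P^2/a^4$, so $a<\ell$. Until the next turning point, $p\le P$.

As long as $U\le1/(4P)$, reaching $a=\ell$ would give $a^2\rho\le\sqrt6/4+1/3<1$. Reaching $p=0$ with $a\le\ell$ would also give $a^2\rho<1$. Neither can happen, and so $\rho>\ell^{-2}>\rho_1$. Once $U>1/(4P)$ we have $x>X_0$. The whole climb thus belongs to one excursion, and Lemmas 1 and 3 give (i).

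In case (ii) the climb never ends, so $x\to\infty$ by Lemma 3. The inequality $\rho>\ell^{-2}>\frac87U$ excludes inflation by (8). ∎

Part (i) turns the estimate $U\sim1/P$ of [5] into a rigorous lower bound. Part (ii) shows that the extension to all symmetric potentials suggested in [4] fails on an open set of solutions. These solutions are time reverses of emergent universes like those of [6].

## 5. Scalar field near the minimum

Fix a small constant $\rho_0<U(X_0)$, and then a constant $A\ge1$ such that $\sigma\le\rho_0/2$ for $a\ge A$. By (2),

$$H^2\ge\rho/4\qquad\text{if }a\ge A,\quad \rho\ge\rho_0,\quad \epsilon\rho\le\tfrac12 .\tag{12}$$

**Lemma 4.** *(i) On any time interval with $\rho\le\rho_0$, the quantity $a^3\rho$ changes by at most a factor 2. On such an interval $y=H+\frac32xv$ obeys $\dot y\le-\rho/4$.*

*(ii) If a solution is in the core with $a\ge A$, $H>0$ and $\rho>\rho_0$, it expands and reaches $\rho=\rho_0$ within a time $C$. Meanwhile $|x|\le C$ and $\rho\le\rho_1$.*

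*Proof.* (i) Since $a^{-2}\le\rho$, the quantities $D-1$, $Q$ and $\frac12xU'-U$ are $O(\rho^2)$. We have

$$\frac d{dt}(xv)=K-\tfrac12xU'-3Hxv .\tag{13}$$

Together with (4) this gives $\dot y=-\rho/2-H^2+O(\rho^{3/2})\le-\rho/4$. Since $|y|\le C\sqrt\rho$, we get $\int\rho\,dt\le C\sqrt{\rho_0}$, however long the interval is.

Now let $M=a^3(\rho+3Hxv)=a^3\rho\,[1+O(\sqrt\rho)]$. By (3) and (13),

$$\dot M=3a^3\dot Hxv+O(a^3|H|\rho^2)=O(\rho M).$$

Thus $\ln M$ changes by $O(\sqrt{\rho_0})$, which proves (i) for small $\rho_0$.

(ii) While $\rho>\rho_0$, (12) gives $H\ge\sqrt{\rho_0}/2$, and $\rho$ decreases. When $|x|$ grows, $d|v|/dt\le-3H|v|$, so each climb has bounded length. A climb starts either at the initial point or at $x=0$. Hence $|x|\le C$, and on this range $xU'\asymp U\asymp x^2$.

Equation (3) gives $\int K\,dt\le C$. Integrating (13), with $|3Hxv|\le\frac14xU'+CK$, gives $\int U\,dt\le C$. Since $\rho>\rho_0$, the duration is bounded. ∎

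## 6. Inflation in cyclic solutions

**Theorem 2.** *Assume (U). There are constants $C,\delta,\mu_0>0$ with the following property. Let $\mu<\mu_0$ and $R=\mathcal N(X_*-C)$. Consider any solution of model I, or any solution of model II with $V\le\delta\rho_c$ for $t\ge0$. Then one of the following holds.*

*(a) From some time on, the solution stays outside the quantum region.*

*(b) $U$ is bounded and $x$ eventually tends monotonically to $\pm\infty$.*

*(c) There are infinitely many quantum excursions $E_0,E_1,\dots$ in $t>0$, each of finite duration. Let $\beta_0$ be the scale factor at the end of $E_0$, and put $n_0=\frac12\ln(\beta_0\sqrt{\rho_1})$. The inflationary stages between the ends of $E_0$ and $E_n$ contain at least $nR-n_0$ e-folds in total. If $n>n_0$, one of these stages alone has at least $R$ e-folds. In particular, infinitely many stages have at least $R$ e-folds.*

Two more lemmas are needed. For a finite excursion, let $\alpha$ and $\beta$ be the initial and final scale factors. Let $N_+$ and $N_-$ be the e-fold numbers of its inflationary and deflationary stages. Let $Z_\pm$ be the value of $|x|$ at the turning point of the corresponding stage, or $X_0$ if there is none. Put $S=Z_++Z_-$.

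The extreme values of $x$ occur at turning points or at the ends of the excursion. Thus $|x|\le S$, and $x$ changes by at most $S$ across the middle part. In both stages, and at both ends of the middle part, $\rho\le2U(S)$.

**Lemma 5.** *Every finite excursion satisfies*

$$N_+-N_-\ge\ln(\beta/\alpha)-CS,\qquad N_-\le\ln\alpha+CS .\tag{14}$$

*A quantum excursion has $S\ge2X_*-C$. Moreover, for each constant $C_1$ there is a constant $C$ such that, for small $\mu$, quantum excursions satisfy*

$$N_++N_-\ge2\,\mathcal N(X_*-C)+C_1S .\tag{15}$$

*Proof.* In the middle part $|d\ln a|\le4|dx|$ wherever $a\ge\mu$. At its ends $a\ge(2U(S))^{-1/2}$. The net change of $\ln a$ across it is therefore $O(S)$. The same lower bound on $a$ holds at the end of deflation. This proves (14).

For a quantum excursion we claim that

$$S\ge\kappa\ln\frac1{2\mu^2U(S)} .\tag{16}$$

We may assume $2U(S)<\mu^{-2}$. Then the quantum region is met in the middle part.

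In model I, the scale factor falls from $(2U(S))^{-1/2}$ to $\mu$ and rises back again. On these two pieces $U<a^{-2}$, so $H^2<K$. Where $D\ge1$ this gives $|dx|\ge|d\ln a|$, and (16) follows.

In model II, $\rho$ rises from at most $2U(S)$ to $\mu^{-2}$ and falls back again. Since $|\dot\rho|=6|H|v^2\le6\rho|\dot x|$, (16) follows as well.

If $S\le2X_*$, then $U(S)\le CU(X_*)$. Comparing (16) with (5) gives $S\ge2X_*-C$.

Suppose that both $Z_\pm\le10X_*$. Lemma 2, its time reverse and convexity give $N_++N_-\ge2\mathcal N(S/2-C)$. By (6), enlarging $C$ yields (15).

Otherwise $Z=\max Z_\pm>10X_*$. Then (9), the bound $\mathcal N(Z)\ge cZ^2$ and convexity give

$$N_++N_--C_1S\ge\tfrac14\mathcal N(Z)\ge2\mathcal N(X_*).\qquad∎$$

Between two quantum excursions there may be any number of classical bounces. The next lemma shows that their effect does not accumulate.

**Lemma 6.** *Let a quantum excursion end with $a=\beta$, and let the next one begin with $a=\alpha$. Then either $\alpha\le C\beta$, or $\ln\alpha\le N'+CL$. Here $N'$ is zero or the e-fold number of a single inflationary stage between the two excursions.*

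*Proof.* Let $s$ be the last moment of the gap at which $a\le A$. If there is none, let $s$ be the beginning of the gap. After $s$, $H$ cannot vanish while $\rho\ge\rho_0$, and $H\dot\rho\le0$.

The rest of the gap therefore consists of at most three consecutive pieces: an expansion with $\rho>\rho_0$, a piece with $\rho\le\rho_0$, and a contraction with $\rho>\rho_0$. The third piece decreases $a$. The second ends at $\rho=\rho_0$, so by Lemma 4(i) it increases $a$ by at most a bounded factor.

It remains to consider the first piece. If $s$ is the beginning of the gap and $a(s)>A$, this piece starts in the core. Lemma 4(ii) then gives $\alpha\le C\beta$.

Otherwise $a(s)\le A$, and we claim that $\rho(s)\le\mu^{-2}$ if the first piece is present. In model II this holds throughout the gap. In model I, follow the expansion backwards. It starts either at the beginning of the gap or at a zero of $H$, where $\rho=a^{-2}<\mu^{-2}$. This proves the claim.

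Before reaching the core, the first piece covers at most one middle part and one inflationary stage. In that middle part $K\ge\rho/64$. Indeed, either $\rho>2U$, or (12) applies and $K\ge v^2>H^2/16$. Hence $d\ln\rho/d\ln a\le-c$, and the middle part lasts at most $CL$ e-folds. Once the core is reached, Lemma 4(ii) applies. ∎

*Proof of Theorem 2.* If neither (a) nor (b) holds, Lemma 3 shows that there are infinitely many finite quantum excursions. They cannot accumulate at a finite time, because in each of them $\rho$ rises from at most $\rho_1$ to at least $\mu^{-2}$.

Label the quantities belonging to $E_n$ by $n$, and put $N_n'=0$ in the first alternative of Lemma 6. Since $\beta_{n-1}\ge\rho_1^{-1/2}$, both alternatives give

$$\ln\alpha_n\le\ln\beta_{n-1}+N_n'+CL .$$

Add (15) to the first inequality of (14). Since $S\ge cL$, a large enough $C_1$ absorbs all the errors, and we obtain

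$$N_{+,n}+\tfrac12N_n'\ge R+1+\tfrac12\ln(\beta_n/\beta_{n-1}).\tag{17}$$

In the second alternative, (15) and the second inequality of (14) give in addition

$$N_{+,n}+N_n'\ge2R .\tag{18}$$

When (17) is summed, the logarithms telescope. As $\beta_n\ge\rho_1^{-1/2}$,

$$\sum_{k=1}^n\big(N_{+,k}+\tfrac12N_k'\big)\ge n(R+1)-n_0 .$$

This proves the bound on the total.

Suppose that every stage between the ends of $E_0$ and $E_n$ has fewer than $R$ e-folds. Then (18) excludes the second alternative, so all $N_k'$ vanish. The sum is now less than $nR$, which forces $n<n_0$. The argument can be restarted from any $E_k$, so there are infinitely many stages with at least $R$ e-folds. ∎

## 7. A periodic solution attaining the bound

**Theorem 3.** *Assume (U) and let $\mu$ be small. Each model has a periodic solution with one quantum excursion per period, whose inflationary stages contain at most $\mathcal N(X_*+C)$ e-folds per period in total. In model II this solution satisfies $V\le\delta\rho_c$.*

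*Proof.* Start at a quantum bounce with $x=H=0$ and $p=P\ge P_1$. Write $U_*=U(X_*)$.

- In model I, $a(0)<b$ is the root of $DP^2=a^4$. We take $P_1=B/U_*$, with $B$ a large constant.
- In model II, $a(0)$ is determined by $r=\mu^{-2}$. We take the $P_1$ for which $a(0)=A$.

The solution extends to $t<0$ with $a$ even and $x$ odd. We look for a value of $P$ for which $x=H=0$ occurs again.

*Step 1. Leaving the bounce.* There is a time $t_1\le C\mu$ such that $H>0$, $|x|\le2$ and $p\ge P/2$ on $(0,t_1]$.

In model I, let $t_1$ be the time at which $a=b$. By (7), $t_1\le b$. Moreover $|\dot x|\le\sqrt D\,(1+\dot a)/a$ and $D\le2(a/b)^6$. These give $|x|\le2$, and $p$ changes by $O(\mu^4)$.

In model II, write $\mu^2r=\cos^2\chi$ and $2\mu H=\sin2\chi$, so that $\dot\chi=\mu(3K+a\sigma'/2)$. Let $t_1$ be the time at which $\chi=\pi/4$. As long as $|x|\le2$ and $\chi\le\pi/4$, we have $K\ge1/(3\mu^2)$, and hence $\dot\chi\ge2\mu K\ge|\dot x|$. Therefore $|x|\le\pi/4$ and $t_1\le2\mu$. Also $a^3\asymp\mu P$, so $p$ changes by $O(\mu^2P)$.

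Put $a_1=a(t_1)$. Equations (1) give

$$\frac d{dt}\frac{a^6\rho}{D}=U\,\frac d{dt}\frac{a^6}{D}.$$

During the subsequent expansion $\rho$ is therefore nonincreasing, and

$$\rho\ge cP^2/a^6 .\tag{19}$$

*Step 2. The climb.* Continue while $H>0$, $p>0$ and the solution is outside the core. We claim that $\sigma\le\rho/2$. In model II this follows from $a\ge A$.

In model I, for $a\le2U_*^{-1/2}$, (19) gives $a^2\rho\ge cB^2\ge2$. At $a=U_*^{-1/2}$ we must have $x\ge X_*$. Otherwise $a^2U<1$ up to that moment, so $dx\ge d\ln a$ for $a\ge\mu$, and this gives $x\ge\ln(U_*^{-1/2}/\mu)=X_*$ after all. Hence $a^2\rho\ge4$ for $a\ge2U_*^{-1/2}$, and the claim holds.

Since also $\epsilon r\le2/3$, we get $H^2\ge\rho/6$ and

$$\frac{dx}{d\ln a}\le\sqrt{\frac K\rho}\left[1+C\Big(\frac{a_1^4}{a^4}+\frac\sigma\rho+\epsilon\rho\Big)\right].\tag{20}$$

The bracket is bounded and $K/\rho\le CP^2/a^6$, so $x$ stays bounded.

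For $P=P_1$ in model I, and for all $P\ge P_1$ in model II, we need the sharper bound

$$x\le X_*+C .\tag{21}$$

Put $a_2^3=P/\sqrt{U_*}$. By (5), in these cases $\ln(a_2/a_1)=X_*+O(1)$. For $a\le a_2$, (20) first gives $x\le CL$. Then

$$\sigma/\rho\le Ca^4/P^2\le C(a/a_2)^4,\qquad \epsilon\rho\le C(a_1/a)^6+\epsilon\,U(CL).$$

The corrections in (20) thus have bounded integrals over $\ln a$, and (21) holds up to $a_2$. For $a\ge a_2$ and $x\ge X_*$ we have $K/\rho\le2(a_2/a)^6$, which allows only a bounded further displacement. This proves (21).

By Lemma 3 the climb ends in finite time. It cannot end in the core, because the symmetric quantum excursion would then have $S=2X_0$, contrary to Lemma 5. It therefore ends at an expanding turning point $x=Z$, and Lemma 5 gives $Z\ge X_*-C$.

We also need the scale factor at this point. When $a^6\ge2P^2/U(X_0)$ we have $K\le U(X_0)$, and hence $x>X_0$, since the solution is outside the core. There $H\le\sqrt{2U}$, so $-dp/d\ln a\ge c\lambda(Z)a^3$. Consequently

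$$a^3\le CP/\lambda(Z)\qquad\text{at the turning point.}\tag{22}$$

*Step 3. The descent.* By (9), inflation ends with $a\ge A$. By Lemma 4(ii), the solution then reaches $\rho=\rho_0$ at a time $t_0$, with scale factor $\beta(P)$. This scale factor is large, uniformly in $P$, when $\mu$ is small. By (19), $\beta(P)\to\infty$ as $P\to\infty$. From (10), (21), (22) and (6),

$$\ln\beta(P_1)\le\mathcal N(X_*+C).\tag{23}$$

*Step 4. Closing the orbit.* At $t_0$ we have $y>0$. Let $T$ be the first later zero of $y$. The density cannot rise above $\rho_0$ before $T$. Indeed, by Lemma 4(i) it would do so at large $a$, where (12) gives $H\le-\sqrt{\rho_0}/2$ and hence $y<0$.

On $[t_0,T]$ we therefore have $a^3\rho\asymp\beta^3$. With $a^2\rho\ge1$ this gives $\rho\ge c\beta^{-6}$. So $\dot y\le-c(y^2+\beta^{-6})$, and $T-t_0\le C\beta^3$.

At $T$ we have $H=O(\rho)$, so (4) gives $a^2\rho\le2$ and $a(T)\ge c\beta^3$. Since $d(a^{3/2})/dt\le C\beta^{3/2}$, it follows that $T-t_0\ge c\beta^3$.

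Let $\theta$ be the continuous argument of $v+ix$, with $\theta(0)=0$. Then

$$\dot\theta=\frac{K+\frac12xU'+3Hxv}{x^2+v^2}.$$

Up to the end of the first inflationary stage, $0\le\theta<\pi$. By Lemma 4(ii), $|\theta(t_0)|\le C$. On $[t_0,T]$ we have $\frac12\le\dot\theta\le2$. Hence

$$\Theta(P):=\theta(T)\asymp\beta(P)^3 .$$

The zero of $y$ at $T$ is simple, so $\Theta$ is continuous in $P$. In model I the function $Q$ fails to be Lipschitz at $a=\mu$. This is harmless, because $H>0$ there and one can use the $C^1$ system (1) with $H=\sqrt{\rho-a^{-2}}$.

Since $\Theta\to\infty$, there is a $P\ge P_1$ with $\Theta(P)\in\pi\mathbb Z$ and $\Theta(P)\le\Theta(P_1)+\pi$. For this $P$ we have $\beta(P)\le C\beta(P_1)$ and $x(T)=y(T)=0$, so $H(T)=0$. Reflection about $t=0$ and $t=T$ gives a solution of period $2T$.

Only the excursion around $t=0$ is quantum. All inflationary stages in $[-T,T]$ lie in $[t_1,t_0]$, where the solution expands. Their total is at most $\ln(\beta/a_1)\le\ln\beta+L+C$. Now (23) and (6) give the stated bound. In model II, (21) ensures that $V\le\delta\rho_c$. ∎

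The proof bounds the entire expansion from $t_1$ to $t_0$. The sharpness is therefore not an effect of the particular definition of an inflationary stage.

## 8. Conclusions

Theorems 2 and 3 determine the least amount of inflation that a cyclic solution of type (c) can have. It equals $\mathcal N(X_*+O(1))$, both as a long-time average per quantum excursion and as a duration that single stages reach infinitely often.

For the massive field, $\mathcal N=\frac32X^2$ and $X_*=\kappa(L-\ln L)+O(1)$. Alternative (b) is absent, and the optimal e-fold numbers are

$$N_{\rm I}=\tfrac32(L-\ln L)^2+O(L),\qquad N_{\rm II}=\tfrac16(L-\ln L)^2+O(L).$$

The conclusion of [4] thus holds for every solution that keeps returning to the quantum region, whether or not it starts by oscillating. This includes the finely tuned solutions with long deflation, which probabilistic arguments discard.

For $U=f^2\tanh^2(x/f)$ one has $\mathcal N=\frac32f^2\sinh^2(X/f)$. The optimal number is then of order $\mu^{-2\kappa/f}$, a power of the ratio of scales. Proposition 1 shows that alternative (b) does occur for bounded potentials in model I.

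The results have the following limits.

- They are asymptotic in small mass, and the constants have not been evaluated.
- Potentials with a steep side, such as the Starobinsky potential, are not covered.
- Nothing is claimed in case (a), where the singularity is eventually avoided without entering the quantum region, as in the perpetually bouncing universes of [16].
- The effective equations are taken as given. In model I, for small $m$ at fixed $a_*$, the extremal solution exceeds the Planck density near the bounce. The lower bound is unaffected, and Proposition 1 gives a stronger one for sufficiently small universes.

## References

[1] M. Bojowald, Class. Quantum Grav. **19** (2002) 5113.

[2] P. Singh and A. Toporensky, Phys. Rev. D **69** (2004) 104008.

[3] J. E. Lidsey, D. J. Mulryne, N. J. Nunes and R. Tavakol, Phys. Rev. D **70** (2004) 063521.

[4] G. V. Vereshchagin, *Qualitative approach to semi-classical loop quantum cosmology*, arXiv:gr-qc/0406108.

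[5] D. J. Mulryne, N. J. Nunes, R. Tavakol and J. E. Lidsey, *Inflationary cosmology and oscillating universes in loop quantum cosmology*, arXiv:gr-qc/0411125.

[6] D. J. Mulryne, R. Tavakol, J. E. Lidsey and G. F. R. Ellis, *An emergent universe from a loop*, arXiv:astro-ph/0502589.

[7] A. Ashtekar, T. Pawlowski, P. Singh and K. Vandersloot, Phys. Rev. D **75** (2007) 024035.

[8] J. L. Dupuy and P. Singh, *Hysteresis and beats in loop quantum cosmology*, arXiv:1912.11490.

[9] L. Gordon, B.-F. Li and P. Singh, *Quantum gravitational onset of Starobinsky inflation in a closed universe*, arXiv:2010.04738.

[10] N. Kanekar, V. Sahni and Yu. Shtanov, Phys. Rev. D **63** (2001) 083520.

[11] V. Sahni, Yu. Shtanov and A. Toporensky, *Arrow of time in dissipationless cosmology*, arXiv:1506.01247.

[12] A. Ashtekar and D. Sloan, *Probability of inflation in loop quantum cosmology*, arXiv:1103.2475.

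[13] L. Linsefors and A. Barrau, *Duration of inflation and conditions at the bounce as a prediction of effective isotropic loop quantum cosmology*, arXiv:1301.1264.

[14] V. A. Belinsky, L. P. Grishchuk, I. M. Khalatnikov and Ya. B. Zeldovich, Phys. Lett. B **155** (1985) 232.

[15] S. W. Hawking, in *Relativity, Groups and Topology II*, eds. B. S. DeWitt and R. Stora (North-Holland, 1984).

[16] D. N. Page, Class. Quantum Grav. **1** (1984) 417.
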